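\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Loc}{Loc}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tw}{^{(1)}}
\newcommand{\opp}{^{\mathrm{opp}}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\az}{\mathcal{A}}
\newcommand{\ah}{\mathcal{H}}
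\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eend}{\mathcal{E}\mathit{nd}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hreg}{\mathfrak{h}^{\mathrm{reg}}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Tst}{T^{\mathrm{st}}}

\begin{document}

\begin{center}
{\Large\bf Localization of Cherednik algebras in characteristic $p$\\[4pt]
via normal ordering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the localization theorem of Bezrukavnikov,
Finkelberg and Ginzburg: in large characteristic, the rational Cherednik
algebra of $S_n$ is derived equivalent to an Azumaya algebra on the
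Frobenius twist of the Hilbert scheme of $n$ points in the plane, and this
Azumaya algebra splits along the fibers of the Hilbert--Chow map. Normal
ordering shows that the quantum Hamiltonian reduction is a flat deformation
of the structure sheaf. Its Azumaya property and its global sections are then
read off from one open cell, on which it is a Weyl algebra. This part of the
argument works for every prime $p>n$.
\end{abstract}

\begin{center}
{\bf Table of Contents}\\[3pt]
{\footnotesize\tt
\begin{tabular}{ll}
1. & Introduction\\
2. & The Hilbert scheme in characteristic $p$\\
3. & An Azumaya algebra via normal ordering\\
4. & The Harish-Chandra isomorphism\\
5. & Localization and splitting
\end{tabular}}
\end{center}

\section{Introduction}

\subsection{}
Fix an integer $n\ge2$ and a prime $p>n$, and put $k=\overline{\BF}_p$.
For $c\in\BF_p$, let $H_c$ be the rational Cherednik algebra of $W=S_n$ over
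$k$, see \S\ref{defs}, and let $e=\frac1{n!}\sum_{\sigma\in W}\sigma$.
A rational parameter $c$ is always reduced modulo $p$, the prime being larger
than its denominator.

Write $\Hilb$ for the Hilbert scheme of $n$ points in $\BA^2_k$ and $\oo$ for
its structure sheaf. We regard the Frobenius twist $\Hilb\tw$ as the same
space with the sheaf $\oo^p$ of $p$-th powers, and put
$Z=\Gamma(\Hilb,\oo^p)$. Thus $\Hilb\tw\to\Spec Z$ is the twisted
Hilbert--Chow map.

\subsection{}
Bezrukavnikov, Finkelberg and Ginzburg \cite{BFG} defined a sheaf of algebras
$\az_c$ on $\Hilb\tw$ by quantum Hamiltonian reduction. The definition is
recalled in \S\ref{reduction}. We first prove

\begin{theorem}\label{thmA}
For every $p>n$ and $c\in\BF_p$, the sheaf $\az_c$ is an Azumaya algebra of
degree $p^n$. It has no higher cohomology, and
$\Gamma(\Hilb\tw,\az_c)\cong eH_ce$.
\end{theorem}

The isomorphism was obtained in \cite{BFG} for $p$ large with respect to a
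fixed rational $c$, and in \cite[Theorem 4.12]{BE} for $p\gg n$.

\subsection{}
Call $c\in\BQ$ \emph{admissible} if it is not of the form $-\ell/m$ with
$1\le\ell<m\le n$. As in \cite{BFG}, put
\[
\ah_c=\eend_{\az_c}\bigl(\az_c\otimes_{eH_ce}eH_c\bigr)\opp .
\]
The main theorem of \cite{BFG} is the case $c\ge0$, $c\notin\frac12+\BZ$, of
the following statement. The extension to all admissible $c$ is known, by
the results of \cite{BE}.

\begin{theorem}\label{thmB}
Let $c\in\BQ$ be admissible. There is a number $d(c)$ such that the following
hold for all primes $p>d(c)$.
\begin{enumerate}
\item[\rm(i)] The sheaf $\ah_c$ is an Azumaya algebra of degree $n!\,p^n$ on
$\Hilb\tw$. The natural map $H_c\to\Gamma(\Hilb\tw,\ah_c)$ is an isomorphism,
and $H^i(\Hilb\tw,\ah_c)=0$ for $i>0$.
\item[\rm(ii)] The functors $\RG$ and $\Loc=\ah_c\otimes^L_{H_c}(-)$ are
mutually inverse equivalences between the bounded derived categories of
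coherent $\ah_c$-modules and of finitely generated $H_c$-modules.
\item[\rm(iii)] The algebras $\ah_c$ and $\az_c$ split on the formal
neighborhood of the fiber over any closed point of $\Spec Z$.
\end{enumerate}
\end{theorem}

\subsection{}
The later treatments known to us, such as \cite{BL,Lo1,Lo2}, build on
\cite{BFG} for the Azumaya algebra. Another construction, for $c=0$, uses
obstruction theory \cite{BK}. We keep from \cite{BFG} the definition of
$\az_c$, the idea of degenerating it to $\oo$, and the use of radial parts.
The proof is shorter in four places.
\begin{itemize}
\item Taking $GL_n$-invariants is not exact in characteristic $p$, and the
hardest step of \cite[\S4]{BFG} is to show that it commutes with the
degeneration. We identify operators with functions by normal ordering. An
invariant function is then its own invariant quantization, and the difficulty
disappears (Lemma \ref{key}).
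\item The sheaf $\az_c$ is a Weyl algebra on an open cell $U\cong\BA^{2n}$.
It is Azumaya everywhere because $U$ has no nonconstant units
(\S\ref{azumaya}). This replaces the restricted enveloping algebras and the
fiberwise reduction of \cite[\S3]{BFG}. The same cell shows that the Brauer
class does not depend on $c$, so no translation bimodules are needed.
\item The isomorphism with $eH_ce$ comes from matching explicit generators in
characteristic $p$. It needs neither the higher Calogero--Moser integrals nor
a transfer from characteristic zero.
\item The splitting comes from one idempotent, in place of Gabber's theorem
and a norm map in \'etale cohomology.
\end{itemize}
The normal-ordered product is classical, see e.g.\ \cite[\S2.2]{Lo1}, but we
have not seen the first two arguments used for this purpose. The idea of
comparing generators goes back to \cite{EG}, and equivariant splittings of the
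Weyl algebra are used in \cite{BK}.

Three further results are quoted in \cite{BFG}. We prove them here by known
methods, for which we claim no originality. Lemma \ref{van} is a special case
of \cite{CR}; it is proved by Frobenius splitting, cf.\ \cite{KT}. The equality
$H_ceH_c=H_c$ is proved in \cite{GS} by means of the Knizhnik--Zamolodchikov
functor and $q$-Schur algebras; we use instead the parabolic restriction of
\cite{BE} and the trace method of \cite[\S5]{BEG}. The duality argument in
\S\ref{equiv} is a variant of the one in \cite{BKR} and
\cite[Proposition 2.2]{BK}. No result of \cite{BFG} is used.

\section{The Hilbert scheme in characteristic $p$}

\subsection{Charts.}\label{charts}
Let $V=k^n$, $G=GL(V)$, $\g=\End V$ and $E=\g\oplus V$. The trace form
identifies $T=T^*E$ with the space of quadruples $(X,Y,v,v^*)$, where
$(X,v)\in E$. The moment map is $\mu=[X,Y]+v\otimes v^*$.

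Let $\Tst$ be the open set where $v$ generates $V$ under $X$ and $Y$. It is
covered by the affine open sets $T_f=\{f\ne0\}$, where
$f=\det(w_1v,\dots,w_nv)$ and the $w_i$ are words in $X,Y$. The matrix
$(w_1v,\dots,w_nv)$ defines an equivariant map $T_f\to G$. If $S_f$ is its
fiber over $1$, then
\begin{equation}\label{product}
T_f\cong G\times S_f .
\end{equation}
In particular $G$ acts freely on $\Tst$, so $\mu$ is smooth there.

Put $M=\mu^{-1}(0)\cap\Tst$. On $M$ the matrix $[X,Y]$ has rank at most one,
so $X$ and $Y$ are simultaneously triangularizable \cite{Gu}. Hence
$v^*(wv)=-\tr(w[X,Y])=0$ for every word $w$. Thus $v^*=0$, and $M$ is the
variety of commuting pairs with a cyclic vector.

We use the following standard facts, see \cite[Ch.~1--2]{Na} and
\cite[Ch.~7]{BrK}. The quotient $M/G$ is $\Hilb$; write $q:M\to\Hilb$ for the
projection. The variety $\Hilb$ is smooth and irreducible of dimension $2n$.
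As a Hamiltonian reduction it is symplectic, so its canonical bundle is
trivial. The Hilbert--Chow map is projective and birational. It identifies
$\Gamma(\Hilb,\oo)$ with $k[x,y]^W$, where $x=(x_1,\dots,x_n)$ and
$y=(y_1,\dots,y_n)$, in such a way that $\tr X^\ell Y^m=\sum_i x_i^\ell y_i^m$.

The open sets $U_f=q(M\cap T_f)\cong M\cap S_f$ form an affine cover of
$\Hilb$. We single out
\[
\bs=\det(v,Xv,\dots,X^{n-1}v),\qquad U=U_{\bs}.
\]
A point of $U$ is given by the characteristic polynomial of $X$ and by the
polynomial of degree $<n$ that expresses $Y$ in terms of $X$. Hence
$U\cong\BA^{2n}$.

\subsection{Cohomology of the structure sheaf.}
We need one vanishing result.

\begin{lemma}\label{van}
$H^i(\Hilb,\oo)=0$ for $i>0$.
\end{lemma}

\begin{proof}
A volume form on $\Hilb$ turns the Cartier operator on top forms into an
additive map $\kappa:\oo\to\oo$ with $\kappa(\phi^p\psi)=\phi\,\kappa(\psi)$.
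The space of $n$-tuples of distinct points is \'etale over $\Hilb$, and its
complement in $\BA^{2n}$ has codimension two. So we may scale the volume form
to pull back to the standard one. On $k[x,y]^W$ the map $\kappa$ then agrees
with the $W$-equivariant Cartier operator of $k[x,y]$. The $r$-th iterate of
the latter sends $\prod_i(x_iy_i)^{p^r-1}$ to $1$, and kills any monomial
having an exponent $\not\equiv-1\bmod p^r$.

The module $H^i(\Hilb,\oo)$ is finitely generated and torsion, so it is killed
by some nonzero $g\in k[x,y]^W$. If $p^r>\deg g$, there is a scalar multiple
$h$ of a monomial with $\kappa^r(gh)=1$. Averaging, we obtain such an $h$ in
$k[x,y]^W$. The identity map of $\oo$ now equals
$\phi\mapsto\kappa^r(gh\phi^{p^r})$. It factors through multiplication by $g$,
so it induces zero on $H^i$.
\end{proof}

\section{An Azumaya algebra via normal ordering}

In this section and the next, $p>n$ and $c\in\BF_p$ are arbitrary. When $c$
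occurs in an exponent, it stands for a fixed lift to $\BZ$.

\subsection{Normal ordering.}
For a smooth affine variety $S$, let $D(S)$ be the algebra of crystalline
differential operators, generated by functions and vector fields. An operator
of order $<p$ is determined by its action on functions. The Weyl algebra
$D(\BA^m)$ is Azumaya of degree $p^m$ over its center, which is generated by
the $p$-th powers of the coordinates and of the partial derivatives; see
\cite{BMR}.

Let $u_i$ be linear coordinates on $E$, and $\eta_i$ the dual coordinates. The
\emph{normal ordering} map
\[
k[T]=k[E]\otimes\operatorname{Sym}E\longrightarrow D(E),\qquad
u^\alpha\eta^\beta\mapsto u^\alpha\partial^\beta,
\]
is a linear bijection. It is $G$-equivariant, since $G$ acts linearly on $E$.
Transport the product of $D(E)$ to $k[T]$, and homogenize it by means of a
variable $t$, where $\deg u_i=0$ and $\deg\eta_i=\deg t=1$. By the Leibniz
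rule, the result is
\begin{equation}\label{star}
g*h=\sum_{0\le\alpha_i<p}\frac{t^{|\alpha|}}{\alpha!}\,
\partial_\eta^\alpha g\cdot\partial_u^\alpha h .
\end{equation}
This product is associative, $G$-invariant and bilinear over $k[T]^p[t]$.
Inverting $p$-th powers, we extend it to the sheaf $\oo_T[t]$.

For $a\in\g$, the function $\mu_a=\tr(a\mu)$ corresponds to the vector field
$([a,X],av)$ on $E$. Put $\nu_a=\mu_a-tc\tr a$. With commutators taken for
$*$, we have
\begin{equation}\label{ids}
[\nu_a,h]=t\{\mu_a,h\},\qquad
[\nu_a,\nu_{a'}]=-t\,\nu_{[a,a']},\qquad
\nu_a^{*p}-t^{p-1}\nu_{a^p}=\mu_a^p .
\end{equation}
Here $\{\mu_a,-\}$ is the derivative along the action of $a$ on $T$. The first
identity follows from \eqref{star}, and the second is a special case of it. In
the third we may set $t=1$, and the scalar terms cancel because $c^p=c$ and
$\tr(a^p)=(\tr a)^p$. What remains is the formula
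$\theta^p-\theta^{[p]}=\sum g_i^p\partial_i^p$ for a vector field
$\theta=\sum g_i\partial_i$, where $\theta^{[p]}$ is the $p$-th power of
$\theta$ as a derivation. It holds because the difference of the two sides has
order $<p$ and kills all functions.

\subsection{Hamiltonian reduction.}\label{reduction}
Let $\cI\subset(\oo_{\Tst}[t],*)$ be the left ideal generated by the $\nu_a$,
and let $\cQ=\oo_{\Tst}[t]/\cI$. The central elements $\mu_a^p$ lie in $\cI$
by \eqref{ids}, so $\cQ$ is a coherent $G$-equivariant $\oo_M^p[t]$-module.
Put
\[
\cR=(q_*\cQ)^G,\qquad \az_c=\bigl(q_*(\cQ/(t-1)\cQ)\bigr)^G .
\]
If $h$ is invariant modulo $\cI$, then $\cI*h\subset\cI$ by \eqref{ids}. So
$\cR$, and likewise $\az_c$, is a sheaf of algebras. This $\az_c$ is the sheaf
of \cite[\S\S4.1, 6.2]{BFG}.

The $\g$-invariants of $\cQ$ form a coherent submodule on which $G$ acts
through $G\tw$. By descent along the principal bundle $M\tw\to\Hilb\tw$, the
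$\oo^p[t]$-module $\cR$ is coherent. The functions $f$ are homogeneous, so the
sections of $\cQ$ and $\cR$ over our charts are graded. For a graded module,
setting $t=1$ is the same as inverting $t$ and taking the part of degree zero.
This operation commutes with invariants and with \v Cech cohomology. Therefore
\begin{equation}\label{t=1}
\az_c=\cR/(t-1)\cR,\qquad H^i(\az_c)=H^i(\cR)/(t-1)H^i(\cR).
\end{equation}

\begin{lemma}\label{key}
There is an exact sequence $0\to\cR\xrightarrow{\,t\,}\cR\to\oo\to0$.
\end{lemma}

\begin{proof}
Clearly $\cQ/t\cQ=\oo_M$. Let us check that $t$ acts injectively on $\cQ$.
Let $\mu_i,\nu_i$ correspond to a basis of $\g$, and suppose that
$th=\sum h_i*\nu_i$ near a point of $M$. The $\mu_i$ form a regular sequence,
so the relations among them are generated by the Koszul relations. Hence
$h_i=\sum_jh_{ij}*\nu_j+th_i'$ with $h_{ij}=-h_{ji}$. By \eqref{ids},
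\[
th=\sum_{i<j}h_{ij}*[\nu_j,\nu_i]+t\sum_ih_i'*\nu_i\in t\cI,
\]
so $h\in\cI$.

Taking invariants in $0\to\cQ\to\cQ\to\oo_M\to0$ gives everything except the
surjectivity of $\cR\to\oo$. A function on $U_f=M\cap S_f$ extends to $S_f$,
and hence, by \eqref{product}, to an invariant function on $T_f$. This
function is itself an invariant section of $\oo_T[t]$, and its class in $\cQ$
is the required lift.
\end{proof}

\begin{prop}\label{flat}
{\rm(i)} The $\oo^p$-module $\az_c$ is locally free of rank $p^{2n}$, and
$\det\az_c\cong\det\Fr_*\oo$.

{\rm(ii)} We have $H^i(\az_c)=0$ for $i>0$. The grading of $R=\Gamma(\cR)$ is
bounded below, $R/tR=k[x,y]^W$, and $R/(t-1)R=\Gamma(\az_c)$.
\end{prop}

\begin{proof}
View $\cR$ as a $\Gm$-equivariant coherent sheaf on $\Hilb\tw\times\BA^1$.
This variety is proper over $\Spec Z[t]$, and $Z[t]$ is non-negatively graded.

(i) By Lemma \ref{key}, $\cR$ is locally free of rank $p^{2n}$ along $t=0$,
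where it restricts to $\Fr_*\oo$. Consider the locus where $\cR$ is not
locally free. Its image in $\Spec Z[t]$ is closed, is $\Gm$-stable and misses
$t=0$. It is therefore empty, since the closure of every orbit meets $t=0$.
Finally, the line bundle $\det\cR$ is pulled back from the smooth variety
$\Hilb\tw$, so its restrictions to $t=0$ and $t=1$ are isomorphic.

(ii) Each $H^i(\cR)$ is a finitely generated graded $Z[t]$-module, hence is
bounded below. For $i>0$, Lemmas \ref{van} and \ref{key} show that $t$ acts on
it surjectively, so it is zero. Now use Lemma \ref{key} again, together with
\eqref{t=1}.
\end{proof}

\subsection{The open cell.}
Let $\h=k^n$, and let $B=\h/W\cong\BA^n$ be the space of characteristic
polynomials.

\begin{lemma}\label{cell}
There is an algebra isomorphism $\rho_c:\az_c(U)\to D(B)$ with the following
properties.

{\rm(i)} It takes $\oo^p(U)$ onto the center of $D(B)$, by a map independent
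of $c$.

{\rm(ii)} For $P\in D(E)^G$, the order of $\rho_c(P)$ is at most that of $P$,
and $\rho_c(P)\phi=\bs^{-c}P(\bs^c\phi)$ for all $\phi\in k[B]$.
\end{lemma}

\begin{proof}
The matrix $(v,Xv,\dots,X^{n-1}v)$ and the characteristic polynomial of $X$
identify $E^\circ=\{\bs\ne0\}\subset E$ with $G\times B$. So at $t=1$ we have
\[
(k[T_{\bs}],*)=D(E^\circ)=D(G)\otimes D(B).
\]
The $\mu_a$ become the right invariant vector fields on $G$. By the
Poincar\'e--Birkhoff--Witt theorem, the quotient by the left ideal generated
by the $\nu_a$ is $k[G]\otimes D(B)$. Taking invariants, we find that the map
$1\otimes D(B)\to\az_c(U)$ is an isomorphism. Let $\rho_c$ be its inverse.

The center of $1\otimes D(B)$ is central in $D(E^\circ)$, so it consists of
invariant elements of $k[T_{\bs}]^p$. On such elements $\rho_c^{-1}$ is the
restriction of functions to $M$. This does not depend on $c$ and takes values
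in $\oo^p(U)$. Since $\oo^p(U)$ is central, (i) follows. Part (ii) holds
because $\bs=\det\otimes1$ and each $\nu_a$ kills $\bs^c\phi$.
\end{proof}

\subsection{The Azumaya property.}\label{azumaya}
It is now enough to look at a determinant.

\begin{prop}\label{az}
The sheaf $\az_c$ is an Azumaya algebra of degree $p^n$.
\end{prop}

\begin{proof}
We must show that $\az_c\otimes\az_c\opp\to\eend_{\oo^p}\az_c$ is an
isomorphism. This is a map of vector bundles of equal rank, and its
determinant is a section of $(\det\az_c)^{-2p^{2n}}$. As the canonical bundle
is trivial, duality for the finite map $\Fr$ shows that $\Fr_*\oo$ is
self-dual. Hence $(\det\az_c)^2$ is trivial, by Proposition \ref{flat}(i).
The determinant is thus a regular function on $\Hilb\tw$. By Lemma
\ref{cell}(i) it has no zeros on the dense open set $U\tw\cong\BA^{2n}$, so it
is a nonzero constant.
\end{proof}

\section{The Harish-Chandra isomorphism}

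\subsection{The Cherednik algebra.}\label{defs}
The algebra $H_c$ is generated by $W$, by commuting elements $x_1,\dots,x_n$
and by commuting elements $y_1,\dots,y_n$. Conjugation by $W$ permutes the
$x_i$ and the $y_i$, and
\begin{equation}\label{rel}
[y_i,x_j]=c\,s_{ij}\quad(i\ne j),\qquad
[y_i,x_i]=1-c\sum_{j\ne i}s_{ij},
\end{equation}
where $s_{ij}$ is the transposition of $i$ and $j$. Put
$\delta=\prod_{i<j}(x_i-x_j)$ and $\hreg=\{\delta\ne0\}\subset\h$. The Dunkl
operators
\[
y_i\mapsto\partial_i-c\sum_{j\ne i}(x_i-x_j)^{-1}(1-s_{ij})
\]
define a homomorphism $H_c\to D(\hreg)\rtimes W$, see \cite{Du,EG}. The
identities that express this have coefficients in $\BZ[c]$, so they hold in
any characteristic.

The elements $x^\alpha y^\beta\sigma$ span $H_c$, and their images have
linearly independent symbols. So the homomorphism is injective, and
$\gr H_c=k[x,y]\rtimes W$ for the order filtration. Since $p>n$, this algebra
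has finite global dimension, and hence so does $H_c$. We identify $eH_ce$ with
its image in $e(D(\hreg)\rtimes W)e\cong D(\hreg)^W$. Then
$\gr(eH_ce)=k[x,y]^W$.

For $\lambda\in\BZ$, put
\[
L_\lambda=\sum_i\partial_i^2
+2\lambda\sum_{i<j}\frac{1}{x_i-x_j}(\partial_i-\partial_j).
\]
Applying $\sum y_i^2$ to a symmetric function, we see that
$\sum y_i^2e=L_{-c}$. Since $\sum\partial_i^2\delta=0$, we have
\[
\delta^\lambda L_\lambda\delta^{-\lambda}
=\sum_i\partial_i^2-\lambda(\lambda-1)\,\delta^{-2}\sum_i(\partial_i\delta)^2 .
\]
The right side is unchanged by $\lambda\mapsto1-\lambda$. Therefore
\begin{equation}\label{conj}
\delta^{2c+1}L_{c+1}\delta^{-2c-1}=L_{-c}.
\end{equation}

\subsection{The radial part of the Laplacian.}
The map $\hreg\to\hreg/W$ is a Galois covering, so
$D(B)\subset D(\hreg/W)=D(\hreg)^W$. Write
$\partial_{ij}=\partial/\partial X_{ij}$, and let
$\Delta=\sum_{i,j}\partial_{ij}\partial_{ji}\in D(E)^G$.

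\begin{lemma}\label{radial}
$\rho_c(\Delta)=L_{c+1}$.
\end{lemma}

\begin{proof}
Both sides have order at most $2<p$, so it suffices to compare their values on
$\phi\in k[B]$. By Lemma \ref{cell}(ii),
\[
\rho_c(\Delta)\phi=\Delta\phi
+2c\,\bs^{-1}\sum_{i,j}\partial_{ij}\bs\cdot\partial_{ji}\phi
+\bs^{-c}\Delta(\bs^c)\,\phi .
\]
The function $\bs^{-c}\Delta(\bs^c)$ is regular and invariant on $E^\circ$, so
it lies in $k[B]$. It is homogeneous of degree $-2$ in $X$, so it is zero.

We evaluate the other two terms at $X=\operatorname{diag}(x)$, $x\in\hreg$,
and $v=(1,\dots,1)$. For $i\ne j$, the entries $X_{ij},X_{ji}$ move the
eigenvalues $x_i,x_j$ by $\pm X_{ij}X_{ji}/(x_i-x_j)$, up to terms of higher
order. Hence $\partial_{ij}\phi=0$ and
$\partial_{ij}\partial_{ji}\phi=(\partial_i\phi-\partial_j\phi)/(x_i-x_j)$.
Thus the first term is $L_1\phi$. As $\bs=\pm\delta$ at these points, the
second term is
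$2c\,\delta^{-1}\sum_i\partial_i\delta\cdot\partial_i\phi=(L_{c+1}-L_1)\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}.}
By Propositions \ref{flat} and \ref{az}, only the isomorphism remains to be
proved. Since $\az_c$ is locally free, the homomorphism
\[
\Psi:\Gamma(\az_c)\to D(\hreg)^W,\qquad
P\mapsto\delta^{2c+1}\rho_c(P|_U)\,\delta^{-2c-1},
\]
is injective. We have $\Psi(\tr X^\ell)=\sum x_i^\ell$. By Lemma \ref{radial}
and \eqref{conj}, we also have $\Psi(\Delta)=L_{-c}$. These images lie in
$eH_ce$.

Weyl's theorem, which is valid whenever $n!$ is invertible \cite{Ri}, says that
$k[x,y]^W$ is generated by the polarized elementary symmetric polynomials.
By Newton's identities, it is then generated by the power sums
$\sum x_i^\ell y_i^m$ with $1\le\ell+m\le n$. For such $\ell,m$, put
\[
P_{\ell,m}=\frac{\ell!}{2^m(\ell+m)!}\,(\ad\Delta)^m(\tr X^{\ell+m})\in D(E)^G.
\]
This operator has order at most $m$. On symbols, $\ad\Delta$ acts as
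$2\sum Y_{ij}\partial_{ij}$. Since $X$ and $Y$ commute on $M$, the symbol of
degree $m$ restricts there to $\tr X^\ell Y^m$. So the homogenizations of the
$P_{\ell,m}$ generate $R/tR$, and by induction on the degree they generate the
$k[t]$-algebra $R$. By Proposition \ref{flat}(ii), the $P_{\ell,m}$ generate
$\Gamma(\az_c)$.

In the same way, $\ad L_{-c}$ acts on symbols as
$2\sum y_i\,\partial/\partial x_i$. So the element
$\Psi(P_{\ell,m})\in eH_ce$ has symbol $\sum x_i^\ell y_i^m$, and these
elements generate $eH_ce$. Thus $\Psi$ maps $\Gamma(\az_c)$ isomorphically
onto $eH_ce$.\qed

\section{Localization and splitting}

\subsection{Morita equivalence.}
Admissibility and the bound $d(c)$ enter only through the following
proposition.

\begin{prop}\label{morita}
If $c\in\BQ$ is admissible, then $H_ceH_c=H_c$ over any field of
characteristic zero, and over $\overline{\BF}_p$ for all sufficiently
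large $p$.
\end{prop}

\begin{proof}
An identity $1=\sum h_ieh_i'$ over $\BQ$ already holds over $\BZ[1/d]$ for
some $d$, and therefore holds in every characteristic $p>d$. So it suffices to
work over $\BQ$. We use induction on $n$, the case $n=1$ being trivial.
Suppose that $\bar H=H_c/H_ceH_c$ is nonzero.

\smallskip
\emph{Step 1: the elements $x_i-x_j$ are nilpotent in $\bar H$.}
Let $C$ be the image of $\BQ[x]$ in $\bar H$. Let $\mathfrak p$ be a minimal
prime of $C$, with residue field $K$, and let $b\in K^n$ be the corresponding
point. We must show that the stabilizer $W_b=\prod S_{n_r}$ is all of $W$.

The module $N=\bar H\otimes_CK$ is nonzero, because
$\bar H\otimes_CC_{\mathfrak p}$ contains $C_{\mathfrak p}$ and
$\mathfrak pC_{\mathfrak p}$ is nilpotent. It is generated over $H_c\otimes K$
by an eigenvector of $x$ with eigenvalue $b$. By \eqref{rel}, $x$ acts locally
finitely on $N$. Let $N_b\ne0$ be the generalized eigenspace for $b$, and let
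$\pi:N\to N_b$ be the projection. Define $y_i':N_b\to N$ by
\begin{equation}\label{res}
y_i=y_i'+c\sum_{j:\,b_j\ne b_i}(x_i-x_j)^{-1}s_{ij}.
\end{equation}
The commutators $[y_i',x_j]$ are given by \eqref{rel} with the transpositions
outside $W_b$ deleted. In particular they preserve $N_b$. So $(1-\pi)y_i'$
commutes with $x$ and must vanish; that is, $y_i'=\pi y_i$ on $N_b$.

Apply \eqref{res} at $b$ and at the points $s_{jl}b$. For $i\ne j$ we obtain,
on $N_b$,
\[
\pi y_iy_j=y_i'y_j'+
\begin{cases}
c^2(x_i-x_j)^{-2}&\text{if }b_i\ne b_j,\\
0&\text{if }b_i=b_j,
\end{cases}
\]
because $s_{im}b=s_{jl}b\ne b$ forces $m=j$ and $l=i$. The extra term is
symmetric in $i$ and $j$, so the $y_i'$ commute. Thus the $x_i$, the $y_i'$ and
$W_b$ make $N_b$ a module over the tensor product of the Cherednik algebras of
the groups $S_{n_r}$. If $W_b\ne W$, then by induction $N_b$ contains a
$W_b$-invariant vector $z\ne0$. But $\pi(ez)=\frac{|W_b|}{n!}z$, whereas
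$eN=0$. Hence $W_b=W$.

\smallskip
\emph{Step 2: a trace computation.}
The automorphism $x_i\mapsto y_i$, $y_i\mapsto-x_i$ shows that the $y_i-y_j$
are nilpotent too. So are $\bar x_i=x_i-\frac1n\sum x_j$ and
$\bar y_i=y_i-\frac1n\sum y_j$, which satisfy
$[\bar y_i,\bar x_j]=[y_i,x_j]-\frac1n$. Together with $W$, these elements
therefore generate a finite-dimensional subalgebra of $\bar H$. Let $\tau$ be
the trace of its regular representation.

Let $e_r$ be the symmetrizer of $S_r\subset W$. For $1\le i\le r<n$, the
element $\bar x_{r+1}$ commutes with $e_r$, and so
\[
0=\tau\bigl([\bar y_ie_r,\bar x_{r+1}]\bigr)
=c\,\tau(s_{i,r+1}e_r)-\tfrac1n\tau(e_r).
\]
Since $(r+1)e_{r+1}=(1+\sum_{i\le r}s_{i,r+1})e_r$, this gives
\[
nc\,(r+1)\,\tau(e_{r+1})=(nc+r)\,\tau(e_r).
\]
Now $e_n=0$ in $\bar H$, and $nc+r\ne0$ by admissibility. Descending on $r$, we
get $\tau(1)=\tau(e_1)=0$. This is impossible in characteristic zero.
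\end{proof}

\subsection{Proof of Theorem \ref{thmB}(i).}
From now on, let $p>n$ be such that $H_ceH_c=H_c$. Put
$A=eH_ce=\Gamma(\az_c)$. By Morita theory, $eH_c$ is a finitely generated
projective $A$-module and $\End_A(eH_c)\opp=H_c$. Write
$eH_c\cong A^r\varepsilon$ with $\varepsilon\in\Mat_r(A)$ idempotent. Then
\[
H_c=\varepsilon\Mat_r(A)\varepsilon,\qquad
\ah_c=\varepsilon\Mat_r(\az_c)\varepsilon .
\]
By Theorem \ref{thmA}, $\ah_c$ is an Azumaya algebra Morita equivalent to
$\az_c$, and $\RG(\ah_c)=H_c$.

To find its degree, invert the central element $\delta^{2p}$. This turns $H_c$
into $D(\hreg)\rtimes W$, and $eH_c$ into $D(\hreg)$, which is free of rank
$n!$ over $D(\hreg)^W$. So $\ah_c$ is generically $\Mat_{n!}(\az_c)$, and its
degree is $n!\,p^n$.\qed

\subsection{Proof of Theorem \ref{thmB}(ii).}\label{equiv}
Since $H_c$ has finite global dimension, $\Loc$ is defined on the bounded
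derived category. It is left adjoint to $\RG$, and $\RG\circ\Loc\cong\mathrm{id}$
by (i). So the cone $C_F$ of the counit $\Loc\RG F\to F$ satisfies
$\RG C_F=0$. It suffices to prove that $\RG C=0$ implies $C=0$.

The reduced trace identifies $\ah_c$ with its dual, and the canonical bundle
$\omega$ of $\Hilb\tw$ is trivial. Hence
\[
\RHom_{\ah_c}(C,\ah_c)\cong\RHom_{\oo^p}(C,\omega).
\]
By Grothendieck duality over $\Spec Z$, the right side is the dual of $\RG C$,
up to a shift. So if $\RG C=0$, there is no nonzero map from $C$ to an object
in the image of $\Loc$.

In particular the triangle $\Loc\RG F\to F\to C_F$ splits, and $C_F$ is a
direct summand of $F$. Take $F=\ah_c\otimes\cL^{-1}$, where $\cL$ is a line
bundle. Then $C_F$ is a vector bundle. Since $\RG C_F=0$, it vanishes on the
dense open set where the Hilbert--Chow map is an isomorphism. So $C_F=0$, and
$F$ lies in the image of $\Loc$.

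Now let $\RG C=0$. By adjunction,
$\RG(C\otimes\cL)=\RHom_{\ah_c}(\ah_c\otimes\cL^{-1},C)=0$ for every $\cL$.
Taking $\cL$ sufficiently ample, we conclude that $C=0$.\qed

\subsection{Proof of Theorem \ref{thmB}(iii).}
Let $\xi\in\Spec Z$ be a closed point. A hat will denote base change to the
completion $\widehat Z$ of $Z$ at $\xi$. We show that the algebras split after
this base change; they then split on the formal neighborhood of the fiber.

By Lemma \ref{cell}(i), $\az_c$ and $\az_0$ are isomorphic over $U\tw$. The
Brauer group of a smooth variety embeds in that of any dense open subset
\cite[IV.2.6]{Mi}. So $\ah_c$, $\az_c$ and $\az_0$ have the same Brauer class,
and it suffices to split $\widehat\az_0$.

By Theorem \ref{thmA}, $\Gamma(\az_0)=D^W$, where
$D=D(\h)=D(\BA^1)^{\otimes n}$. Global sections span the generic fiber of
$\az_0$, so $Z$ is the center of $D^W$. By Galois descent at the generic point,
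this center is $k[x^p,\partial^p]^W$. Thus $\widehat D$ is the product of the
completions of $D$ at the points
$\zeta=(\zeta_1,\dots,\zeta_n)\in((\BA^2)\tw)^n$ lying over $\xi$.

The completion of $D(\BA^1)$ at a closed point $z\in(\BA^2)\tw$ is Azumaya over
a complete local ring with residue field $k$, so it is a matrix algebra. Choose
in it an idempotent $\epsilon_z$ of rank one. Then
\[
\epsilon=(\epsilon_{\zeta_1}\otimes\dots\otimes\epsilon_{\zeta_n})_\zeta
\in\widehat D
\]
is an idempotent of rank one, and it is $W$-invariant by construction. It is
therefore a global section of $\widehat\az_0$. The direct summand
$\widehat\az_0\epsilon$ is a vector bundle. Its rank is the generic rank of
$(\widehat D\epsilon)^W$ over $\widehat Z$, which is $p^n$, again by Galois
descent. Since $\widehat\az_0$ has degree $p^n$, its action on this bundle gives
an isomorphism $\widehat\az_0\cong\eend(\widehat\az_0\epsilon)$.\qed

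\end{document}
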